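\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tb}{\mathrm{tb}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Legendrian Double Twist Knots and Alternating Montesinos Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Legendrian representatives with maximal Thurston--Bennequin invariant of every alternating Montesinos link in the standard contact $3$-sphere, by giving finitely many normal forms and a complete set of moves. For double twist knots, this replaces the upper bounds of F\"oldv\'ari and V\'ertesi for $K(4,m)$ by exact numbers for all $K(k,m)$. We also obtain closed formulas for families of pretzel and Montesinos links with any number of tangles.
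\end{abstract}
\maketitle

\section{Introduction}

The first step in classifying the Legendrian realizations of a link type in $(S^3,\xi_{\mathrm{std}})$ is to list those with the largest Thurston--Bennequin invariant $\tb$. We call them \emph{maximal}. The list is known for the unknot \cite{EF}, for torus knots and the figure-eight knot \cite{EH}, and for twist knots \cite{ENV}. A number of small knots have been settled with rectangular diagrams \cite{CN,DP,PS}. For double twist knots, Heegaard Floer theory gives lower bounds \cite{OS,Fo,Wan}. F\"oldv\'ari and V\'ertesi \cite{FV} proved that $K(4,m)$ has at most $6$ unoriented maximal representatives if $m\geq2$, and at most $6\lfloor(|m|+2)^2/4\rfloor$ if $m\leq-2$.

We solve the problem for a much larger family. Write $[c_1,\dots,c_k]=c_1-1/[c_2,\dots,c_k]$. For $c_i\geq2$, let $L[c_1,\dots,c_k]$ be the two-bridge link obtained by closing the rational tangle with this fraction, where $L[3]$ is the positive trefoil. In the convention of \cite{FV}, for $k,m\geq2$,
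$$K(k,m)=L[2^{k-1},m+1],\qquad K(k,-m)=L[2^{k-2},3,2^{m-2}],\qquad K(-k,m)=L[k,m],$$
where exponents denote repetition. For $e\in\mathbb Z$ and rational numbers $\alpha_j>1$, the \emph{Montesinos link} $M(e;\alpha_1,\dots,\alpha_n)$ is the closure of the sum of the tangles with fractions $-1/\alpha_1,\dots,-1/\alpha_n$ and $e$. The non-trivial links with $n\leq2$ are the two-bridge links. For $n\geq3$, the link is alternating exactly when $e\leq0$ or $e\geq n$ \cite{LT}.

Our normal forms are built from \emph{words}. A word describes a Legendrian tangle consisting of two cusps followed by crossings of four cyclically ordered strands. A \emph{necklace} is a cyclic sequence of such tangles, inserted into two parallel copies of the unknot with $\tb=-1$. The precise definitions and the moves are given in Section \ref{sec:class}. Each link type has only finitely many normal forms.

\begin{theorem}\label{thm:main}
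Let $K$ be a non-trivial alternating Montesinos link.
\begin{enumerate}
\item If $n\geq3$, the maximal representatives of $K$ are exactly the coherent necklaces of type $K$. Two of them are Legendrian isotopic if and only if they are related by the moves \textup{(M1)--(M3)} and \textup{(N1)--(N3)}.
\item If $K$ is a two-bridge link, its maximal representatives are exactly the reduced closed words of type $K$. Two of them are Legendrian isotopic if and only if they are related by \textup{(M1)--(M3)}, a shift of all indices, and reversal.
\end{enumerate}
Both statements also hold for oriented links, with the orientations carried along by the moves.
\end{theorem}

For double twist knots, counting the classes gives the following.

\begin{corollary}\label{cor:double}
Put $\Delta=km/4$. The numbers of Legendrian isotopy classes of maximal double twist knots are
$$\renewcommand{\arraystretch}{1.35}
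\begin{array}{ll|c|c}
&&\textrm{unoriented}&\textrm{oriented}\\ \hline
K(k,m),\ k,m\geq2 & k,m\textrm{ even} & k/2 & k/2\\
& k\textrm{ even},\ m\textrm{ odd} & k/2 & k\\
& k\textrm{ odd},\ m\textrm{ even} & \lfloor (k+3)^2/16\rfloor & \lceil (k+1)^2/8\rceil\\ \hline
K(k,-m),\ k,m\geq3 & k\textrm{ odd},\ m\textrm{ even} & \frac{(k-1)(m^2+2m+2k+2)}{16} & \frac{(k-1)(m^2+2k+2)}{8}\\
& k\neq m\textrm{ even} & \lfloor(\Delta+1)^2/4\rfloor+1 & \lceil\Delta^2/2\rceil+2\\
& k=m\textrm{ even} & \lceil\Delta(\Delta+4)/8\rceil+1 & \lceil\Delta^2/4\rceil+1\\ \hline
K(-k,m),\ k,m\geq2 & k,m\textrm{ even} & 1 & 2\\
& k+m\textrm{ odd} & 1 & 1
\end{array}$$
\end{corollary}

Since $K(k,-m)=K(m,-k)$, $K(k,-2)=K(k-1,2)$ and $K(-k,-m)=K(m,k)$, this covers every double twist knot which is neither trivial nor a torus knot. In particular, the exact unoriented number for $K(4,m)$ is
$$\begin{cases}
2,&\textrm{if } m\geq2\textrm{ or }m=-2,\\
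(|m|-1)(|m|+13)/8,&\textrm{if } m\leq-3\textrm{ is odd},\\
5,&\textrm{if } m=-4,\\
|m|(|m|+2)/4+1,&\textrm{if } m\leq-6\textrm{ is even}.
\end{cases}$$

Let $P(p_1,\dots,p_n;d)=M(n+d;\frac{p_1}{p_1-1},\dots,\frac{p_n}{p_n-1})$. This is the pretzel link with columns of $p_1,\dots,p_n$ crossings and $d$ further columns of one crossing, so that $K(k,-m)=P(k-1,m-1;1)$.

\begin{corollary}\label{cor:pretzel}
Let $n\geq3$, and let $p_1,\dots,p_n\geq3$ be distinct odd numbers. Write $u(K)$ for the number of unoriented maximal representatives of $K$.
\begin{enumerate}
\item $u(P(p_1,p_2,p_3;0))=\lceil\Delta^2/2\rceil$, where $\Delta=(p_1p_2+p_2p_3+p_3p_1+1)/4$.
\item If $d\geq1$ and $c_j=(p_j+1)^2/4-2$, then
$$u(P(p_1,\dots,p_n;d))=\left\lceil\frac{c_1\cdots c_n}{2}\right\rceil+\sum_{\emptyset\neq J\subset\{1,\dots,n\}}\binom{d+|J|+1}{|J|-1}\prod_{j\notin J}c_j.$$
\item If $e>n$ and the numbers $\alpha_j=[c_{j,1},\dots,c_{j,k_j}]$ are distinct, with all $c_{j,i}\geq3$, then
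$$u(M(e;\alpha_1,\dots,\alpha_n))=\binom{e+1}{n-1}\prod_{j=1}^n\prod_{i<k_j}(c_{j,i}+1).$$
\end{enumerate}
\end{corollary}

Both the upper and the lower bounds come from convex surface theory. We follow compressing disks and spheres through isotopies, as in Honda's state traversal \cite{Ho2}. For $n\geq3$, the main step concerns the unknot which encircles the two strands between adjacent tangles. Realizing such an unknot with $\tb=-1$ is the idea of \cite{ENV,FV}, and our slope estimate is modelled on the estimates for fibres of Seifert manifolds \cite{Wu}. We prove in addition that the realization is unique, up to one explicit move when $e=n$. Our words extend the fronts of Ng \cite{Ng}. That flypes can change the Legendrian type was shown by Traynor \cite{Tr}, and for tangles by Schneider \cite{Sc}. We do not classify non-maximal representatives, and we do not treat non-alternating Montesinos links.

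Section \ref{sec:prelim} lists the tools. Theorem \ref{thm:main} is proved in Section \ref{sec:class}, and the corollaries in Section \ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

Contact structures are co-oriented, and contactomorphisms preserve co-orientations. For a Legendrian link $\L$, let $\tau(\L)$ be the sum of the $\tb$'s of its components. Linking numbers are topological, so $\L$ is maximal exactly when $\tau(\L)$ is maximal in its link type.

We use Giroux's flexibility theorem and tightness criterion, Legendrian realization and edge rounding without comment \cite{Gi,Ho1}. A Legendrian curve meeting the dividing set $\Gamma$ of a convex surface $2N$ times has twisting $-N$. A boundary-parallel dividing arc gives a bypass, except on a disk with only one dividing arc.

A surface transverse to $\L$ is called convex if it meets a thin standard neighborhood of $\L$ in meridian disks bounded by ruling curves, and is convex outside this neighborhood. Its intersections with $\L$, the \emph{punctures}, then lie on $\Gamma$. We orient $\Gamma$ as a positively transverse curve. All bypasses are disjoint from $\L$.

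\begin{theorem}[Eliashberg, \cite{El}]\label{thm:el}
A ball with given convex boundary and connected dividing set carries a unique tight contact structure. Two Legendrian links in $(S^3,\xi_{\mathrm{std}})$ are Legendrian isotopic if and only if a contactomorphism takes one to the other.
\end{theorem}

\begin{theorem}[Colin, Honda, \cite{Co,Ho1,Ho2}]\label{thm:disc}
The layer $\Sigma\times I$ produced by a bypass depends only on the isotopy class of the attaching arc, and is $I$-invariant if the bypass is trivial. Bypasses with disjoint attaching arcs can be attached in either order. If two convex surfaces are smoothly isotopic relative to their Legendrian boundary, then they are related by isotopies through convex surfaces and by bypass attachments from either side.
\end{theorem}

In the last statement the boundary may also slide through ruling curves, since this is achieved by a contact isotopy.

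Give $D\times I$ the $I$-invariant contact structure with one dividing arc on the disk $D$. In the front projection, let $X$ be a crossing of two strands. Let $S$ and $Z$ be the two negative half twists in which one strand makes a zig-zag across the other. They are interchanged by $(x,y,z)\mapsto(-x,-y,z)$, and also by $(x,y,z)\mapsto(x,-y,-z)$.

\begin{theorem}[Etnyre--V\'ertesi, \cite{EV}]\label{thm:ev}
A Legendrian $1$-braid in $D\times I$ is obtained from a straight arc by stabilizations. A Legendrian $2$-braid either destabilizes, or is a power of $X$, or is a product of blocks $S$ and $Z$.
\end{theorem}

\begin{theorem}[Fuchs--Tabachnikov, \cite{FT}, Ding--Geiges, \cite{DG}]\label{thm:ft}
Smoothly isotopic Legendrian knots in a contact $3$-manifold become Legendrian isotopic after stabilizations.
\end{theorem}

Two disjoint Legendrian unknots in $S^3\setminus\L$ are \emph{parallel} if they have linking number zero and cobound an annulus in $S^3\setminus\L$.

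\begin{lemma}\label{lem:parallel}
Parallel unknots are obtained from a common Legendrian knot in $S^3\setminus\L$ by stabilizations, possibly none.
\end{lemma}
\begin{proof}
Make the annulus convex, and destabilize its boundary along all boundary-parallel arcs. Since $\tb$ stays negative, dividing arcs remain, and they all run across. The annulus can then be ruled by Legendrian circles.
\end{proof}

\begin{lemma}\label{lem:mutation}
If two smoothly isotopic Legendrian links, with their contact framings, are related by Conway mutations of framed links, then they have the same $\tau$.
\end{lemma}
\begin{proof}
The Kauffman bracket of a framed link is non-zero and invariant under mutation. Adding a twist to the framing of a component multiplies it by $-A^3$.
\end{proof}

A two-bridge link determines its sequence $c_1,\dots,c_k$ up to reversal \cite{Sch}, and its bridge sphere up to isotopy \cite{Ot,ST}. For $K=M(e;\alpha_1,\dots,\alpha_n)$, let the \emph{axis} $U$ be the unknot encircling the two strands between adjacent tangles. Its exterior $Q$ is a solid torus. A \emph{disk system} consists of $n$ disjoint twice-punctured meridian disks which cut $(Q,K)$ into rational tangles with fractions in $\mathbb Q\setminus\mathbb Z$.

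\begin{proposition}\label{prop:top}
Let $K$ be alternating and $n\geq3$. An orientation-preserving diffeomorphism of $(S^3,K)$ preserves the isotopy class of $U$ in $S^3\setminus K$. Any two disk systems in $(Q,K)$ are isotopic.
\end{proposition}
\begin{proof}
In the standard alternating diagram, $U$ consists of an arc above and an arc below the projection sphere, joining two regions. These regions are the only pair of vertices of either checkerboard graph whose removal leaves at least three components. The circle of a flype cannot separate them, because they are joined by three disjoint paths. Hence flypes and homeomorphisms of the projection sphere preserve this description of $U$. By the main theorem of Menasco and Thistlethwaite \cite{MT}, every orientation-preserving diffeomorphism of $(S^3,K)$ is isotopic through maps of pairs to a composition of such maps.

With cone angle $\pi$ along $K$, the solid torus $Q$ is a Seifert orbifold. Its base is an annulus with one mirrored boundary circle, which carries $n$ corners. A disk system is an essential Euclidean suborbifold bounded by fibres, so it can be made vertical \cite{BS}. It then lies over arcs from the boundary to the $n$ mirror segments, one for each segment. These arcs are unique up to isotopy.
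\end{proof}

\section{The classification}\label{sec:class}

In Subsection \ref{ss:sphere} we describe bypasses on a four-punctured sphere. In Subsection \ref{ss:inside} we classify rational tangles, and in Subsection \ref{ss:closing} we assemble them into links. The axis is studied in Subsection \ref{ss:outside}.

\subsection{Bypasses on the sphere}\label{ss:sphere}

A \emph{tangle} $T$ is a tight ball with convex boundary containing two Legendrian arcs, whose four endpoints are labelled by $\mathbb Z/4$ in their order along $\Gamma$. Tangles are considered up to invariant collars and label-preserving contactomorphisms. \emph{Side} $i$ is the arc of $\Gamma$ from puncture $i$ to puncture $i+1$. Adding $1$ to all labels gives $T\rho$, and we put $T^*=T\rho^2$. Gluing two tangles so that $\Gamma$ and the labels match gives a Legendrian link $\langle T,T'\rangle$. It is well defined by Theorem \ref{thm:el}, since the gluing map is unique up to isotopy.

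Let an attaching arc meet $\Gamma$ in its ends $a,b$ and its middle point $p$. The halves $ap$ and $pb$ lie on different sides of $\Gamma$. We name the ends so that, seen from the side of attachment, $ap$ always lies on the same side of the oriented curve $\Gamma$. For the appropriate one of the two conventions, the attachment cuts $\Gamma$ at these points and joins the arcs arriving at $a,p,b$ to the arcs leaving $p,b,a$, respectively.

The result is connected exactly when $a,p,b$ are in positive cyclic order. We then call $(a,p,b)$ \emph{admissible}; only such bypasses occur in a tight manifold. The effect is that the intervals $A=(a,p)$ and $B=(p,b)$ change places, together with all points marked on them. The punctures in $A\cup B$ are relabelled, in their new order, with the labels they had between them.

The \emph{type} of the bypass is the pair of numbers of punctures in $A$ and in $B$. The bypass is trivial if one of them is zero. Two attaching arcs can be drawn disjointly exactly when $\{a,p\}$ is unlinked from $\{a',p'\}$ and $\{p,b\}$ is unlinked from $\{p',b'\}$ on $\Gamma$. The next lemma is a form of bypass rotation \cite{HKM}.

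\begin{lemma}\label{lem:shrink}
Let $\beta=(a,p,b)$ be a bypass and let $a_0\in A$. Choose $p_0$ just before $p$ and $b_0$ just after $b$. The layer of $\beta$ consists of the bypass $\beta_0=(a_0,p_0,b_0)$, followed by the bypass exchanging $(a,a_0)$ with $B$. If a bypass $\beta'$ is disjoint from $\beta$, and $\{a_0,p\}$ is unlinked from $\{a',p'\}$, then $\beta_0$ can be taken disjoint from $\beta'$. The interval $B$ can be shrunk in the same way.
\end{lemma}
\begin{proof}
The attaching arcs are disjoint. After attaching $\beta$, with or without $\beta'$, the points $p_0$ and $b_0$ are adjacent. So $\beta_0$ is then trivial and can be added without changing the layer. Now attach $\beta_0$ first.
\end{proof}

Let $\sigma_i$ be the layer of the bypass of type $(1,1)$ with $p$ on side $i$. Products are written in the order of attachment, and $\sigma_i\rho=\rho\sigma_{i+1}$. The \emph{parity} of $\sigma_i$ is that of $i$.

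\begin{lemma}\label{lem:letters}
The layer $\sigma_i$ is the crossing $X$ of strands $i$ and $i+1$. The bypasses with $p$ on side $i$ and of types $(1,2)$, $(2,1)$, $(2,2)$ are $\sigma_i\sigma_{i+1}$, $\sigma_i\sigma_{i-1}$, $\sigma_i\sigma_{i+1}\sigma_{i-1}\sigma_i$. Those of types $(1,3)$ and $(3,1)$ are $\sigma_i\sigma_{i\pm1}\sigma_{i\pm2}$, and they stabilize one strand once. For $i$ and $j$ of different parity, $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ and
\begin{align}
\sigma_i\sigma_{i+2}&=\sigma_{i+2}\sigma_i,\tag{M1}\\
\sigma_j\sigma_i^2\sigma_{j+2}&=\sigma_{j+2}\sigma_{i+2}^2\sigma_j.\tag{M2}
\end{align}
\end{lemma}
\begin{proof}
The attaching arc of $\sigma_i$ lies in a disk which meets $\Gamma$ in one arc with two punctures. So the layer is a Legendrian $2$-braid. The new dividing arc is the image of the old one under a half twist which does not rotate the tangent directions at the punctures. Thus the contact framings of both strands are untwisted, and the braid is $X$ by Theorem \ref{thm:ev}. This gives (M1) and the braid relation, which is the third Legendrian Reidemeister move.

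The factorizations follow from Lemma \ref{lem:shrink}. An arc of type $(1,3)$ or $(3,1)$ lies in a disk with one puncture, and the attachment turns the dividing arc once around it. By Theorem \ref{thm:ev}, this $1$-braid is a single stabilization.

For (M2), take the disjoint arcs $\beta=(a,p,b)$ and $\beta'=(a',p',b')$ in the cyclic order
\begin{equation}\label{eq:config}
1\;a'\;p\;2\;b\;3\;a\;p'\;4\;b'.
\end{equation}
Attaching $\beta$ gives $\sigma_1\sigma_0$ and the order $2\,p'\,4\,b'\,1\,a'\,3$, after which $\beta'$ gives $\sigma_0\sigma_3$. Attaching $\beta'$ first gives $\sigma_3\sigma_2$ and the order $1\,4\,p\,2\,b\,3\,a$, after which $\beta$ gives $\sigma_2\sigma_1$. The other cases follow by shifting or reversing the cyclic order.
\end{proof}

Since $X$ looks the same from both ends, $\langle T\sigma_i,T'\rangle=\langle T,T'\sigma_i\rangle$. For the same reason, a bypass $\sigma_{i_1}\cdots\sigma_{i_k}$ attached to $\partial T$ from inside gives a factorization $T=T'\sigma_{i_k}\cdots\sigma_{i_1}$.

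\subsection{Inside the sphere}\label{ss:inside}

Identify $\partial T$ with the quotient of $\mathbb R^2$ by the half turns about the lattice points, so that $\Gamma$ is the integer grid and the odd sides are vertical. If $T$ is rational, its \emph{slope} $r$ is the slope of the curve which bounds a disk separating the two arcs. We fix the sign so that odd letters, even letters and $\rho$ act by
$$r\mapsto r+1,\qquad 1/r\mapsto 1/r-1,\qquad r\mapsto-1/r,$$
respectively. Let $C_1$ consist of two left cusps, joining $1$ to $2$ and $3$ to $4$, and let $C_0=C_1\rho$. These are the \emph{caps}. Their slopes are $\infty$ and $0$, and their indices are read modulo $2$.

\begin{lemma}\label{lem:caps}
A rational tangle of slope $0$ or $\infty$ is a cap or destabilizes. The tangle $C_i\sigma_i$ destabilizes. Moreover, $C_{i+1}\sigma_i\sigma_{i\pm1}=C_i$ and
\begin{equation}
C_{i+1}\sigma_i=C_{i+1}\sigma_{i+2}.\tag{M3}
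\end{equation}
\end{lemma}
\begin{proof}
For these slopes, a compressing disk with one dividing arc cuts the tangle into two $1$-braids. Theorem \ref{thm:ev} gives the first claim, and also $C_1^*=C_1$. The front $C_1\sigma_1$ is a cusp followed by a crossing of its own strands, which is a stabilization. In $C_1\sigma_2$ and $C_1\sigma_2\sigma_{2\pm1}$, each arc by itself is a single cusp, so these tangles do not destabilize. The latter ones have slope $0$ and hence equal $C_0$.

The tangle $C_1\sigma_2$ has slope $-1$. Its compressing disk has two dividing arcs, which give bypasses of type $(1,1)$ on opposite sides. Removing either one leaves a cap, so the sides are even. This proves (M3).
\end{proof}

\begin{definition}
A \emph{word} is a cap followed by letters $\sigma_i$. Its \emph{length} is the number of letters, and its \emph{blocks} are the maximal runs of letters of equal parity. It is \emph{reduced} if its first letter, when there is one, differs in parity from the cap, and every block except possibly the last has size at least $2$.
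\end{definition}

A reduced word with block sizes $c_1,\dots,c_k$ has slope $[c_k,\dots,c_1]>0$ if its last letter is odd, and $-1/[c_k,\dots,c_1]<0$ if it is even. These expansions exist and are unique. So the slope determines the sequence of parities, which (M1)--(M3) preserve.

\begin{lemma}\label{lem:add}
Let $w$ be reduced. Then $w\sigma_i$ is reduced, or it destabilizes, or $w$ has length one and $w\sigma_i=C_{i+1}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:caps} covers lengths $0$ and $1$. Otherwise, if $w\sigma_i$ is not reduced, then $w=v\sigma_j$, where $j\not\equiv i \pmod 2$ and $v$ ends in a block of the parity of $i$. We show that $w\sigma_i$ destabilizes, by induction on the number of blocks.

If this block contains $\sigma_{i+2}$, then (M1) produces the stabilization $\sigma_{i+2}\sigma_j\sigma_i$. If not, the block is $\sigma_i^c$, say $v=u\sigma_i^c$. The braid relation gives $w\sigma_i=u\sigma_j\sigma_i\sigma_j^c$. If $u$ is a cap, then $u\sigma_j$ destabilizes. Otherwise $u\sigma_j\sigma_i$ is reduced and has fewer blocks than $w$, and the induction applies to $(u\sigma_j\sigma_i)\sigma_j$.
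\end{proof}

\begin{theorem}\label{thm:tangle}
A rational tangle $T$ which does not destabilize is given by a reduced word. This word is unique up to \textup{(M1)--(M3)}.
\end{theorem}
\begin{proof}
Let $\gamma\subset\partial T$ be a Legendrian curve of slope $r$ meeting $\Gamma$ minimally. Unless $T$ is a cap, every convex compressing disk bounded by $\gamma$ contains a non-trivial bypass. Removing it lowers the intersection number of the compressing curve with $\Gamma$. So $T$ is given by some word, and Lemma \ref{lem:add} turns this into a reduced one.

We prove uniqueness by induction on the length. Up to length one it is (M3). So assume that the length is at least two and, after applying $\rho$, that $r>0$.

Let $\beta$ be a non-trivial bypass attached from inside. Both entries of its type are at most $2$. Its first letter gives a factorization $T=T'\sigma_i$, where $p$ lies on side $i$. If $w'$ is a reduced word for $T'$, then $w'\sigma_i$ is reduced by Lemma \ref{lem:add}, so $i$ is odd. By induction, the class $c(\beta)$ of $w'\sigma_i$ modulo the moves is well defined. It does not change when $\beta$ is shrunk to a non-trivial bypass as in Lemma \ref{lem:shrink}.

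\emph{Step 1: if $\beta$ and $\beta'$ are disjoint, then $c(\beta)=c(\beta')$.} Let $p$ lie on side $1$. Suppose first that $p'$ does too, say after $p$. Disjointness gives $A\subset A'$ and $B'\subset B$, so we can shrink to the order $a'\,a\,1\,p\,p'\,2\,b'\,b$. Now each bypass is trivial after the other, and they give the same factorization.

Suppose that $p'$ lies on side $3$. Then $A$ and $A'$ cannot be nested. So either they are disjoint, or $p\in A'$ and $p'\in A$. The same holds for $B$ and $B'$. Since $A\cap B=\emptyset$, the second alternative occurs for at most one of the two pairs. Shrink each disjoint pair as far as possible.

If both pairs are disjoint, the two factorizations come from $T=T''\sigma_1\sigma_3=T''\sigma_3\sigma_1$. Otherwise we reach \eqref{eq:config} or its reverse, and they come from the two sides of (M2). Let $w$ be a reduced word for $T''$. It remains to check that $w$ followed by these letters is reduced, and we use Lemma \ref{lem:add}. If $w\sigma_1$ were a cap, $T$ would have length one. In $w\sigma_j\sigma_i^2\sigma_{j+2}$, if $w\sigma_j$ were a cap, the next letter would make it destabilize. If $w\sigma_j\sigma_i$ were a cap, then $T$ would be a cap. This proves Step 1.

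\emph{Step 2: every reduced word for $T$ lies in $c(\beta)$ for some $\beta$ disjoint from $\gamma$.} If $r>1$, let $\beta$ be its last letter. If $r<1$, its last two letters differ in parity and form a bypass $\beta$ of type $(1,2)$ or $(2,1)$. It suffices to find the attaching arc on a parallel copy of $\gamma$.

Lift $\gamma$ to a straight line, and consider the segments through three consecutive grid crossings whose middle point is on a vertical side. Going upwards along $\Gamma$ from the middle point, we always meet the right end before the left end. So either all these segments are admissible or none is. A compressing disk supplies an admissible one. If $r>1$, they all have type $(1,1)$. If $r<1$, the highest and the lowest crossing on each odd side give the types $(1,2)$ and $(2,1)$. This proves Step 2.

Given two reduced words, choose such bypasses, and for each a convex disk bounded by $\gamma$ and disjoint from it. The two disks are smoothly isotopic. By Theorem \ref{thm:disc}, they are joined by a sequence of convex disks in which consecutive ones are disjoint after a small push. Choose a bypass on each disk and apply Step 1.
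\end{proof}

\subsection{Closing up the tangles}\label{ss:closing}

A \emph{closed word} is a word $w$ followed by a cap $C$, and stands for $\langle w,C\rangle$. It is \emph{reduced} if it has at least one block, all block sizes $c_1,\dots,c_k$ are at least $2$, and each cap differs in parity from the adjacent letter. Its link type is then $L[c_1,\dots,c_k]$. The move (M3) may be applied at both ends.

Replacing a tangle $T$ in a link by $T^*$ is a mutation of framed links. Since
\begin{equation}\label{eq:mut}
T\sigma_{i+2}=(T^*\sigma_i)^*,
\end{equation}
any letter can be replaced by the other letter of its parity by mutations.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\L$ be maximal. A convex bridge sphere cuts it into two tangles. Their reduced words, the second one read backwards, form a closed word for $\L$.

Take any closed word for $\L$. As long as its first two or last two letters differ in parity, absorb them into the cap by Lemma \ref{lem:caps}. At least two letters remain, as $\L$ is non-trivial. By Lemma \ref{lem:add} the result is reduced; call it the \emph{core}.

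A move on the closed word changes the core by at most a move. Indeed, the last letter absorbed at the left has the parity of the first two letters of the core, since $\L$ does not destabilize. So (M2) cannot cross the end of the core, and (M1) across the end acts on the core as (M3).

By Theorem \ref{thm:tangle}, the bridge sphere therefore determines the core up to (M1)--(M3), shift and reversal. A bypass attachment passes letters from one tangle to the other, and does not change this class. Uniqueness of the bridge sphere and Theorem \ref{thm:disc} show that the class is an invariant of $\L$. Conversely, all the moves preserve $\L$.

Finally, all reduced closed words of type $K$ have the same $\tau$, by \eqref{eq:mut} and Lemma \ref{lem:mutation}. One of them is maximal, so all are.
\end{proof}

The curve which crosses only sides $0$ and $2$, once each, presents any tangle as a tangle in $D\times I$. Side $1$ is at the left end and side $3$ at the right end. So tangles can be concatenated with each other and with $2$-braids. We have
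\begin{equation}\label{eq:SZ}
\begin{aligned}
TX&=T\sigma_3,& TS&=T\sigma_0\sigma_1\rho,& TZ&=T\sigma_2\sigma_1\rho^{-1},\\
XT&=T\sigma_1,& ST&=T\sigma_0\sigma_3\rho^{-1},& ZT&=T\sigma_2\sigma_3\rho.
\end{aligned}
\end{equation}
To see this, note that the bypass $\sigma_0\sigma_1$ has the order $b\,3\,a\,4\,p$ and is attached within the right end. It adds a $2$-braid with one negative half twist. This braid has total twisting $-1$, because $\sigma_3\sigma_0\sigma_1$ is a single stabilization. So it is one of the two blocks of Theorem \ref{thm:ev}, and we choose the names so that it is $S$. Reversing the co-orientation gives $TZ$. The second row follows from $ST=(T^*Z)^*$ and $ZT=(T^*S)^*$.

A \emph{necklace} is a sequence $(T_1,\dots,T_n)$ of tangles. Concatenate them and join the two ends. Embed the resulting solid torus in $S^3$ as the exterior of a Legendrian unknot $\U$ with $\tb=-1$. This gives a pair $(\L,\U)$.

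Removing a standard neighborhood of a Legendrian curve on a convex sphere does not change the tangles on its two sides. Hence the necklace $(T,T')$ gives the link $\langle T,T'^*\rangle$, with $\U$ on the common sphere.

\begin{lemma}\label{lem:moves}
The moves
\begin{align}
(T_1,\dots,T_n)&\sim(T_2,\dots,T_n,T_1)\sim(T_n^*,\dots,T_1^*),\tag{N1}\\
(\dots,TG,T',\dots)&\sim(\dots,T,GT',\dots),\qquad G\in\{X,S,Z\},\tag{N2}
\end{align}
preserve the pair $(\L,\U)$. For odd $j$, the following move preserves $\L$:
\begin{equation}
(V_1\sigma_2,\dots,V_{n-1}\sigma_2,V_n\sigma_2\sigma_j^2)\sim(V_1^*\sigma_2,\dots,V_{n-1}^*\sigma_2,V_n^*\sigma_2\sigma_j^2).\tag{N3}
\end{equation}
\end{lemma}
\begin{proof}
The first two moves do not change the glued contact manifold.

On the boundary of a tangle, the attaching arcs of $\sigma_0$ and $\sigma_2$ form a closed curve separating $\{1,3\}$ from $\{2,4\}$. Use it to view each $V_i$ as a cylinder, with $1,3$ at the left end. There are two dividing arcs on each end and four lateral dividing arcs, one on each side. At both ends, the lateral arc on side $2$ abuts the middle one of the three regions, since otherwise $\sigma_2$ would close up a dividing arc. So we can glue $V_1,\dots,V_{n-1}$ end to end, matching these lateral arcs. We get a cylinder $Y$ of the same kind.

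The bypass $\sigma_2$ on $Y$ can be thickened along the whole length of $Y$. Thus $Y\sigma_2$ is the concatenation of the $V_i\sigma_2$; in particular, $Y$ is tight. Using the opposite lateral arc, $Y^*\sigma_2$ is the concatenation of the $V_i^*\sigma_2$. The two necklaces in (N3) therefore give
\begin{equation}\label{eq:flip}
\langle Y,\,V_n^*\sigma_0\sigma_{j+2}^2\sigma_2\rangle\quad\textrm{and}\quad\langle Y,\,V_n^*\sigma_2\sigma_j^2\sigma_0\rangle,
\end{equation}
with $\U$ in each case on the sphere preceding the last letter. These links agree by (M2).
\end{proof}

\begin{definition}
Consider a necklace of reduced words with slopes $r_j$, and put $t_j=\lceil r_j\rceil$. It has \emph{type} $M(e;\alpha_1,\dots,\alpha_n)$ if, up to \textup{(N1)},
$$r_j=t_j-1/\alpha_j\quad\textrm{and}\quad t_1+\dots+t_n=e-n+2.$$
It is \emph{coherent} if all $t_j\geq0$ or all $t_j\leq0$.
\end{definition}

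Here $\rho$ acts on words by shifting all indices. So, by \eqref{eq:SZ}, all six moves are explicit operations on words.

\subsection{Outside the spheres}\label{ss:outside}

Let $\L$ be a maximal representative of $K=M(e;\alpha_1,\dots,\alpha_n)$, where $n\geq3$ and either $e\leq0$ or $e\geq n$. No tangle in $\L$ destabilizes.

Let $\U$ be a Legendrian realization of the axis in $S^3\setminus\L$, and call $N=-\tb(\U)$ its \emph{height}. In the exterior $Q$ of a standard neighborhood of $\U$, take a convex disk system bounded by ruling curves. We also allow one additional disk, parallel to one of the others. Each disk has $2N$ dividing endpoints. A disk is \emph{straight} if its $N$ dividing arcs are parallel and each outermost arc contains a puncture. For $N=1$ this is automatic.

The disks cut $Q$ into balls $W_j$. Identify each disk with a standard one, and extend these identifications along $\partial Q$ with total framing zero. This gives slope coordinates on $\partial W_j$ in which the boundaries of the disks have slope $\infty$. Let $f_j$ be the fraction of $W_j$ in these coordinates. Then $\sum\lceil f_j\rceil=e$. Turning a disk by a half turn shifts the coordinates of the adjacent balls by $1$ and $-1$.

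A \emph{fibre} of $W_j$ is a Legendrian knot which is isotopic in $W_j\setminus\L$ to the curve of slope $\infty$. It is again a realization of the axis. We call it \emph{low} if its height is less than $N$.

A word for $W_j$ gives a sequence of nested convex spheres. On each of them, the slopes of the odd and even sides span an edge of the Farey graph, the \emph{edge} of the sphere. The sum of their denominators is the \emph{height} of the sphere, and the sphere carries a fibre of this height. Height one means that $\infty$ is an end of the edge. The innermost edge has $f_j$ as an end. Going outwards across a letter, the slope $c$ of its side is kept, and the other end moves to the next neighbor of $c$ in decreasing cyclic order.

\begin{lemma}\label{lem:sum}
Suppose that there are $m$ disks, all straight. Then there are integers $s_j$ with $\sum s_j=m-2$ such that the edge of $\partial W_j$ is $\{\infty,s_j\}$ if $N=1$, and has mediant $s_j/N$, in lowest terms, if $N\geq2$.
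\end{lemma}
\begin{proof}
Choose the identifications so that the dividing arcs on the disks are parallel chords with equally spaced ends. Along $W_j$, the lateral dividing arcs turn through an angle $g_j\pi/N$, with $g_j\in\mathbb Z$. The dividing curves of $\partial Q$ are $(N,-1)$-curves, so $\sum g_j=-2$. Edge rounding adds a right-handed turn through $\pi/2N$ at each end. Put $s_j=g_j+1$. This proves the lemma for $N=1$.

For $N\geq2$, push $\Gamma$ off the punctures so that they lie in the outermost half-disks. The result is the curve of slope $s_j/N$, and it is connected. It cannot meet the curve of slope $\infty$ in fewer than $2N$ points, so $\partial W_j$ has height $N$. A push-off of $\Gamma$ meets each side at most once, so its slope is an end of the edge or a common neighbor of both ends. Among these, only the mediant has denominator $N$.
\end{proof}

For $N=1$, the tangle $W_j$ has slope $r_j=f_j-s_j$. This computation does not use maximality. It shows that a necklace of type $K$ has the smooth link type $K$, and that the trivial $2$-braid has slope $-1$.

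\begin{lemma}\label{lem:low}
Let $N\geq2$. If a disk is not straight, both adjacent balls contain low fibres. Suppose that all disks are straight, and put $k=\lfloor s_j/N\rfloor$.
\begin{enumerate}
\item If $f_j\notin[k,k+1]$, every word for $W_j$ has a sphere of height one.
\item If $f_j=0$ and $W_j$ contains no low fibre, then $s_j\in\{1,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A disk which is not straight has an outermost arc without punctures. A boundary-parallel curve avoiding this arc meets $\Gamma$ only $2N-2$ times. Realize it and push it into either ball.

The edge of $\partial W_j$ lies in $[k,k+1]$, and the edges of consecutive spheres belong to a common Farey triangle. A sequence of such edges can enter the interval $[k,k+1]$ only from $\{k,\infty\}$ or $\{k+1,\infty\}$. This gives (1).

In (2), all edges of a word for $W_j$ thus lie in $[0,1]$, or all lie in $[-1,0]$. Any such edge other than $\pm\{0,\frac1i\}$ and $\pm\{\frac1{i+1},\frac1i\}$ is separated from $0$ by an edge of the latter form with smaller height. The word would have to pass through that edge. So $|s_j|\leq2$.

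If $s_j<0$, the innermost sphere bounds a cap and has edge $\{0,-\frac1i\}$. By the identity $C_0=C_1\sigma_2\sigma_1$ or its shift, this cap contains a smaller cap with edge $\{0,-\frac1{i-1}\}$. Repeating this, we reach $\{0,\infty\}$, a contradiction.
\end{proof}

Consider the Legendrian isotopy classes of pairs $(\L,\U)$ with $\U$ of height at most $N$. Let $\sim_N$ be the equivalence relation on them generated by stabilizations of $\U$ within this range of heights, and by (N3) between pairs of height one. By Lemma \ref{lem:parallel}, parallel axes of height at most $N$ are $\sim_N$-equivalent.

\begin{proposition}\label{prop:axis}
Let $\U$ have height $N\geq2$. Then $\L$ has an axis of smaller height, and any two destabilizations of $\U$ in $S^3\setminus\L$ are $\sim_{N-1}$-equivalent.
\end{proposition}
\begin{proof}
\emph{Step 1: for any $n+1$ disks as above, some ball contains a low fibre.} Suppose not. Then all disks are straight. Let $W_0$ lie between the two parallel disks, and arrange $f_0=0$. For $j\geq1$, Lemma \ref{lem:low}(1) gives $N(\lceil f_j\rceil-1)+1\leq s_j\leq N\lceil f_j\rceil-1$. Summing and using Lemma \ref{lem:sum}, we get
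$$N(e-n)+n\ \leq\ n-1-s_0\ \leq\ Ne-n.$$
Since $s_0\in\{1,2\}$, this forces $0<e<n$, a contradiction. This also proves the first assertion of the proposition.

\emph{Step 2: for a system of $n$ disks, all low fibres are $\sim_{N-1}$-equivalent.} Fibres in different balls are parallel. So we may assume that only $W=W_n$ contains low fibres. Then all disks are straight. Arrange $f_j\in(-1,0)$ for $j<n$, so that $f_n\in(e-1,e)$. Lemma \ref{lem:low}(1) gives $1-N\leq s_j\leq-1$ for $j<n$. Hence
$$2n-3\leq s_n\leq(n-1)N-1,\qquad 0\leq k\leq n-2,\quad\textrm{where } k=\lfloor s_n/N\rfloor.$$
Thus $f_n\notin[k,k+1]$, and every word for $W$ has a sphere of height one. Fibres on different spheres of one word are parallel. So each reduced word for $W$ determines a $\sim_{N-1}$-class of pairs, which contains the low fibres on all its spheres.

Every low fibre belongs to one of these classes. Indeed, a convex annulus joining it to a ruling curve on $\partial W$ has a boundary-parallel arc at the latter end. The corresponding bypass gives a sphere of height less than $N$, whose fibre is parallel to the given one. Extend this bypass to a word for $W$ by Theorem \ref{thm:tangle}. After absorbing initial letters into the cap, the word is reduced.

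By Theorem \ref{thm:tangle}, it remains to compare two words related by one move. Their classes agree if some sphere of height less than $N$ is not in the interior of the part being changed. This holds for (M3), since the innermost edge has the non-integer end $f_n$ and so does not have height one. Along (M1) and (M2), the edges are, from inside to outside,
$$\{c,x_0\},\{c,x_1\},\{c,x_2\}\qquad\textrm{and}\qquad\{x_0,x_1\},\{c,x_0\},\{c,x_1\},\{c,x_2\},\{x_1,x_2\},$$
where $x_0,x_1,x_2$ are consecutive neighbors of $c$ in decreasing order.

Suppose that all spheres of height one are interior to the move. Then $x_1=\infty$ for (M1), and $c=\infty$ for (M2). The first and the last edge both join consecutive integers. As there are no other spheres of height one, these edges are $\{e-1,e\}$ and $\{k,k+1\}$. They have height $2$, so we are done if $N\geq3$.

If $N=2$, then $k=n-2$. For (M1) we get $e=c=k=n-2$, which is excluded. For (M2) we get $e-1=x_1=k+1$, so $e=n$. Different spheres of a reduced word have different edges, because the edge determines the length. So the move involves the last four letters.

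The balls $W_1,\dots,W_{n-1}$ are now glued along straight disks with two dividing arcs. After reversing the direction of $Q$ if necessary, the complement of $W$ is therefore a tangle $Y$ as in the proof of Lemma \ref{lem:moves}. The last letter of $W$ is even in the labels of $Y$, since attaching it to $Y$ lowers the height to one. So our two words are those in \eqref{eq:flip}, and their classes agree by (N3).

\emph{Step 3.} By Proposition \ref{prop:top} and Theorem \ref{thm:disc}, any two convex disk systems are related by repeatedly replacing one disk with a disjoint parallel one. For each replacement, Step 1 gives a low fibre common to both systems. So the class in Step 2 does not depend on the system.

Finally, let $\U'$ be a destabilization of $\U$. It has a standard neighborhood containing that of $\U$. Extend a disk system for $\U'$ across the region between the two tori. A ruling curve of the outer torus is Legendrian isotopic to $\U'$, and it can be pushed off its disk to a low fibre. So $\U'$ belongs to this class.
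\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:axis}, a maximal link has an axis of height one. By Theorem \ref{thm:tangle} and Lemma \ref{lem:sum}, a convex disk system presents it as a necklace of type $K$.

Next we determine which necklaces of type $K$ are maximal. By \eqref{eq:mut} and Lemma \ref{lem:mutation}, $\tau$ depends only on $t_1,\dots,t_n$. Let $w$ be reduced, with non-integer slope $r$. If $\lceil r\rceil\geq0$, then $wX$ and $Xw$ are reduced of slope $r+1$. If $\lceil r\rceil\leq0$, then $wS$ and $Sw$ are reduced of slope $r-1$. By (N2), we can therefore pass a unit between adjacent $t_j$ without changing $\tau$, provided that the old and the new values are all non-negative or all non-positive.

It follows that all coherent necklaces have the same $\tau$. For any other necklace, these operations produce adjacent entries of opposite signs. So it has the same $\tau$ as a necklace
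$$(\dots,wX,Sw',\dots)\sim(\dots,wXS,w',\dots).$$
This destabilizes, because $wXS=w\sigma_3\sigma_0\sigma_1\rho$. Hence the maximal necklaces are exactly the coherent ones.

The moves preserve $\L$ by Lemmas \ref{lem:letters}, \ref{lem:caps} and \ref{lem:moves}. For the converse, suppose first that two coherent necklaces give the same pair $(\L,\U)$. They correspond to two convex disk systems, which are isotopic by Proposition \ref{prop:top}. Each step of Theorem \ref{thm:disc} passes a Legendrian $2$-braid from one ball to its neighbor. By Theorem \ref{thm:ev}, this is a sequence of moves (N2). The choice of a first ball and of a direction accounts for (N1). The choice of words accounts for (M1)--(M3), by Theorem \ref{thm:tangle}. All words which occur are reduced, by Lemma \ref{lem:add}.

Now suppose only that the two links are Legendrian isotopic. We get two axes of height one for the same $\L$, and they are smoothly isotopic by Proposition \ref{prop:top}. By Theorem \ref{thm:ft}, they are $\sim_N$-equivalent for some $N$. If $N\geq2$, every axis of height $N$ in a connecting chain lies between two of its destabilizations, and Proposition \ref{prop:axis} removes it. By induction the two pairs are $\sim_1$-equivalent. So they are related by (N3) and the moves already found.

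Every step here and in the proof of part (2) takes place in the given link and carries its orientation along. This proves the oriented statements.
\end{proof}

\section{The exact numbers}\label{sec:count}

Let $\A_\ell$ be the set of tangles given by reduced words with $\ell$ blocks of size $2$ followed by one even letter. They occur in maximal links, so Theorem \ref{thm:tangle} applies to them. The only element of $\A_0$ is the trivial braid. By \eqref{eq:SZ},
\begin{equation}\label{eq:psi}
T\rho\sigma_1\sigma_2=TS,\quad T\rho\sigma_1\sigma_0=T^*Z,\quad T\rho\sigma_3\sigma_2=ST^*,\quad T\rho\sigma_3\sigma_0=ZT.
\end{equation}
So $\A_\ell$ consists of the products of $\ell$ blocks $S$ and $Z$. Let $x$ and $y$ count the blocks $S$ in odd and even places. These numbers determine the braid, as $SSZ=ZSS$ and $SZZ=ZZS$ \cite{ENV}. Conversely, they can be recovered from the twisting and the rotation number of one strand.

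For $\ell\geq1$, define a partial map $\psi$ on $\A_\ell$ by $\psi(R\sigma_2)=R\sigma_0$. By \eqref{eq:psi}, it sends $TS$ to $T^*Z$ and $ST$ to $ZT^*$. The operation $*$ reverses a product and exchanges $S$ with $Z$. Both rules then give the same formula, as follows.

\begin{itemize}
\item If $\ell=2h+1$, then $\psi(x,y)=(h-y,h+1-x)$, defined for $x\geq1$. Its orbits are paths with $2,4,\dots,\ell+1$ vertices, and $*$ reverses each path.
\item If $\ell=2h$, then $\psi(x,y)=(h-x,h-y)$, defined for $(x,y)\neq(0,0)$, and $(x,y)^*=(h-y,h-x)$. There is one path $(h,h)\to(0,0)$. Put $\kappa=h+1$. On the set $\CC$ of the other $\kappa^2-2$ elements, $\psi$ is an involution. It has one fixed point if $\kappa$ is odd and none otherwise. On $\CC$, the map $*$ has $\kappa$ fixed points and $\psi\circ*$ has $\kappa-2$.
\end{itemize}

We write $i$ for the position of an element on its path.

\begin{proof}[Proof of Corollary \ref{cor:double}]
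After fixing the parity of one block, the only remaining shift is $*$. We first count \emph{classes} of closed words modulo (M1)--(M3), and then divide by $*$ and reversal.

\emph{The knots $K(k,m)$.} A closed word is an element $A\in\A_{k-1}$ followed by $m$ even letters and a cap. These letters can be changed freely by (M1) and (M3). Exchanging one of them with the last letter of $A$ applies $\psi^{\pm1}$. So the classes are the orbits of $\psi$. For even $k$ there are $k/2$, all fixed by $*$. For odd $k$ there are $\lceil\kappa^2/2\rceil$, where $\kappa=(k+1)/2$. Burnside's lemma gives $\lfloor(\kappa+1)^2/4\rfloor$ modulo $*$.

In the three cases of the table, the directions of the knot at the punctures of $\partial A$ are
$$\varepsilon(+,-,+,-),\qquad\varepsilon(+,+,-,-),\qquad\varepsilon(+,-,-,+),\qquad\varepsilon=\pm1.$$
The map $\psi$ permutes them by $(14)(23)$, and $*$ by $(13)(24)$. So the sign $\varepsilon(-1)^i$ for even $k$, or $\varepsilon$ for odd $k$, is invariant under (M1)--(M3). In the first and third cases $*$ reverses this sign, so oriented knots correspond to classes. In the second case $*$ preserves it, and the number doubles.

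\emph{The knots $K(k,-m)$.} The closed words are $\langle A\sigma_{2j},A'\rangle$, with $A\in\A_{k-2}$, $A'\in\A_{m-2}$ and $j\in\{0,1\}$. The remaining moves are
$$(A,0,A')\sim(\psi A,1,A'),\qquad(A,0,A')\sim(A,1,\psi A'),$$
and $*$ sends $(A,j,A')$ to $(A^*,1-j,A'^*)$. There are three kinds of classes.
\begin{itemize}
\item Two paths with $v$ and $v'$ vertices give $v+v'$ classes, distinguished by $i+i'-j$. None is fixed by $*$.
\item A path and $\CC'$ give classes corresponding to $\psi^{i-j}A'\in\CC'$. Of these, $*$ fixes $\kappa'$. The same holds with the two sides exchanged.
\item The sets $\CC$ and $\CC'$ give the orbits of $(\psi,\psi)$ on $\CC\times\CC'$. Here $*$ acts by $(A,A')\mapsto(\psi A^*,A'^*)$, and fixes $\frac12\bigl((\kappa-2)\kappa'+\kappa(\kappa'-2)\bigr)$ orbits.
\end{itemize}
For odd $k$ and $m=2\kappa'$, there are thus $\frac{k^2-1}{4}+\frac{k-1}{2}\kappa'^2$ classes, and $*$ fixes $\frac{k-1}{2}\kappa'$ of them. For $k=2\kappa$ and $m=2\kappa'$, there are $\lceil\Delta^2/2\rceil+2$ classes, and $*$ fixes $\Delta$ of them.

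Reversal acts only if $k=m$, by exchanging $A$ and $A'$. It fixes four classes of the first kind and $\Delta-2$ of the third. Its composition with $*$ fixes one class if $\Delta$ is odd and none otherwise. Burnside's lemma now gives the unoriented numbers.

The directions at $\partial A'$ are $\varepsilon(+,+,-,-)$ for odd $k$ and $\varepsilon(+,-,-,+)$ for even $k$. The sign $\varepsilon(-1)^{i-j}$, respectively $\varepsilon$, is invariant under (M1)--(M3) and is reversed by $*$. For $k=m$ it is also reversed by reversal. So oriented knots correspond to classes, taken modulo the composition of $*$ and reversal if $k=m$.

\emph{The knots $K(-k,m)$.} There are two blocks, so there is one class. Between the blocks, the directions alternate if $k$ and $m$ are even. Then $*$ preserves them, and so does reversal followed by a shift when $k=m$. If $k+m$ is odd, $*$ reverses them.
\end{proof}

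\begin{proof}[Proof of Corollary \ref{cor:pretzel}]
The $\alpha_j$ are distinct, so we can fix their order and omit (N1). A coherent necklace consists of tangles $R_j$ of slope $-1/\alpha_j$, together with $e-n+2$ crossings $X$ distributed among the $n$ gaps. The move (N2) with $S$ or $Z$ does not apply, since it needs a slope below $-1$. So the only remaining moves are (N3), when $e=n$, and passing a crossing through a tangle by an identity $RX=XR'$ coming from (M2).

In (3), the move (M2) never applies. Each block of $R_j$ of size $c$, other than the one at the cap, gives $c+1$ choices. The crossings can be distributed in $\binom{e+1}{n-1}$ ways.

In (1) and (2), write $p_j=2h_j+1$, and drop the index for a moment. The tangle $R$ is an element of $\A_{p-2}$ followed by an even letter. A path with $v$ vertices gives $v+1$ such tangles, so there are $3+5+\dots+p=(h+1)^2-1$ in total. The map $R\mapsto R\sigma_3\rho^{-1}$ is onto $\A_{p-1}\setminus\{(0,0)\}$, hence bijective, and we use it as coordinates for $R$. Then $RX=XR'$ means $R=\psi R'$. So a crossing cannot pass the tangle $(h,h)$, which we call a \emph{wall}. It passes every other tangle, changing it by $\psi$.

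For (2), let $J$ be the set of walls. If $J\neq\emptyset$, distribute the $d+2$ crossings among the $|J|$ segments between walls, and push them to the right ends of these segments. This is a unique normal form. If $J=\emptyset$, collect the crossings in one gap. Taking one of them around applies $\psi$ to all tangles, which leaves $\lceil c_1\cdots c_n/2\rceil$ classes.

For (1), there are two crossings. Let $\Pi=\prod_{j=1}^3\{0,\dots,h_j\}$, and let $\iota$ be the central reflection of $\Pi\times\Pi$. Replace $(x_j,y_j)$ by $(h_j-x_j,h_j-y_j)$ on one of the two arcs between the crossings. This gives a point $(\mathbf x,\mathbf y)\in\Pi\times\Pi$, well defined up to $\iota$ and unchanged by passing crossings. Every point occurs: its entries $(0,0)$ form an arc, since there are only three entries, and we put the crossings at the ends of this arc.

When both crossings are in one gap, (N3) replaces $TS$ by $T^*S$ in every entry. Its reverse under (N1) replaces $ST$ by $ST^*$. So these moves send $(\mathbf x,\mathbf y)$ to $\iota(\mathbf x,\mathbf y-\mathbf 1)$ and $\iota(\mathbf x-\mathbf 1,\mathbf y)$, whenever the result lies in $\Pi\times\Pi$. Here $\mathbf 1=(1,1,1)$.

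The point determines the necklace up to passing crossings, with one exception. If there are at least two walls and both crossings lie in one segment, it does not record the segment. In that case one of the two moves applies, because the third entry is not $(0,0)$. It turns the walls into $(0,1)$ or $(1,0)$. We can then pass both crossings to any gap and apply the move again, so the segment does not matter.

The classes therefore correspond to pairs of lines in direction $\mathbf 1$ through points of $\Pi$, modulo $\iota$. There are $\prod(h_j+1)-\prod h_j=\Delta$ such lines, and $\iota$ fixes at most one pair. This gives $\lceil\Delta^2/2\rceil$.
\end{proof}

\end{document}
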